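\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[margin=1in,headsep=0.25in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\sY}{\mathsf Y}
\newcommand{\e}{\mathrm e}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mass}{mass}

\title{Faster deterministic counting of matchings\\in arbitrary graphs}
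\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a deterministic algorithm that approximates the number of matchings of any graph on $n$ vertices, to inverse-polynomial relative error, in time $n^{O(\log n\log\log n)}$. The same bound holds for the monomer--dimer partition function at every fixed activity. The best previous bound, due to Yin and Zhang, is $n^{O(\log^2 n)}$. Whether polynomial time is possible remains open. More generally, we compute monomer probabilities to relative error $\eta$ in time $n^{O(1)}\exp(O(\log^2(1/\eta)\log\log(1/\eta)))$, with no assumption on the degrees. The algorithm sums tree diagrams around the mean-field fixed point. Its analysis rests on an entropy inequality for differences of a Green function, by which each branching of a diagram costs only a factor $O(\log n)$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

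\subsection{Definition and main result}

Counting matchings is one of the oldest examples in which randomness appears to help computation. Exact counting is \#P-hard \cite{Val79}, while Jerrum and Sinclair \cite{JS89} gave a randomized polynomial-time approximation scheme for all graphs. No deterministic scheme of comparable speed is known.

Let $G=(V,E)$ be a finite simple graph with $n\geq2$ vertices. We allow edge weights $a_{uv}=a_{vu}\in[0,1]$, and put $a_{uv}=0$ if $\{u,v\}\notin E$. The \emph{monomer--dimer partition function} at \emph{activity} $\lambda>0$ is
\begin{equation}\label{eq:Z}
    Z_G(\lambda):=\sum_{M}\ \prod_{\{u,v\}\in M}\lambda a_{uv},
\end{equation}
where the sum runs over all matchings of $G$, including the empty one. With unit weights and $\lambda=1$, this is the number of matchings. If a matching is drawn with probability proportional to its term in \eqref{eq:Z}, then a vertex $v$ is left unmatched with probability
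\[
    p_v(\lambda):=\frac{Z_{G-v}(\lambda)}{Z_G(\lambda)}.
\]
We call this the \emph{monomer probability} of $v$.

Bayati, Gamarnik, Katz, Nair and Tetali \cite{BGKNT07} found a deterministic fully polynomial-time approximation scheme (FPTAS) for $Z_G(\lambda)$ on graphs of bounded degree, and left the case of general graphs open. On general graphs, at fixed activity and fixed error, their algorithm takes time $\exp(O(\sqrt n\log^2n))$. Yin and Zhang \cite[Theorem~2]{YZ26} recently reached relative error $\varepsilon$ in time
\begin{equation}\label{eq:YZ}
    n^{O(\lceil\lambda\rceil\log^2(n/\varepsilon))}.
\end{equation}
We replace the base $n$ in \eqref{eq:YZ} by a logarithm.

Throughout, numerical inputs are rational, $N\geq n$ denotes the length of the input in bits, and time is measured in bit operations. Implied constants are absolute unless they carry a subscript.

\begin{theorem}[Deterministic counting]\label{thm:main}
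There are deterministic algorithms for the following tasks, on every graph $G$ with edge weights in $[0,1]$ and at every activity $\lambda>0$.
\begin{enumerate}
\item[(i)] Given $v\in V$ and $\eta\in(0,1/2)$, compute $\log p_v(\lambda)$ with additive error at most $\eta$ in time
\[
    N^{O(1)}K^{O(K)},\qquad\text{where }
    K:=\lceil\lambda\rceil\log^2\bigl(4\lceil\lambda\rceil/\eta\bigr).
\]
\item[(ii)] Given $\varepsilon\in(0,1/2)$, compute $Z_G(\lambda)$ with relative error at most $\varepsilon$ in time
\[
    N^{O(1)}\exp\bigl(O_\lambda\bigl(\log^2(n/\varepsilon)\log\log(n/\varepsilon)\bigr)\bigr).
\]
\end{enumerate}
\end{theorem}

For unweighted graphs, fixed $\lambda$ and $\varepsilon\geq n^{-O(1)}$, the time in (ii) is $n^{O(\log n\log\log n)}$, whereas \eqref{eq:YZ} is $n^{O(\log^2n)}$.

\begin{remark}[Polynomial time]\label{rem:polynomial}
The exponent of $N$ in (i) depends on neither the accuracy, the activity nor the degrees. By \eqref{eq:telescoping} below, the same bound applies to computing the free energy $n^{-1}\log Z_G(\lambda)$ with additive error $\eta$. In particular, at fixed activity, the free energy of every graph can be computed in deterministic polynomial time with error $\exp(-\sqrt{\log n/\log\log n})$.
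\end{remark}

\begin{remark}[What is not proved]\label{rem:open}
Theorem \ref{thm:main} is not an FPTAS, and the existence of an FPTAS on all graphs remains open. Remark \ref{rem:complete-graph} describes an obstacle to removing the square from $K$ by means of vertex-deletion identities alone.
\end{remark}

\subsection{Related work}\label{sec:related-work}

The algorithm of \cite{BGKNT07} is based on correlation decay. Sinclair, Srivastava, \v Stefankovi\v c and Yin \cite{SSSY17} extended it to graphs of bounded connective constant. A second approach is Barvinok's interpolation method \cite{Bar16,Bar18}, which uses the theorem of Heilmann and Lieb \cite{HL72} on the zeros of $Z_G$. Patel and Regts \cite{PR17} made it run in polynomial time at bounded degree. In all of these polynomial-time results, the exponent grows with the degree bound or the connective constant. For certain dense problems, including perfect matchings above the Dirac threshold, Yi \cite{Yi26} obtained an FPTAS by truncating a Gaussian expansion. Randomized algorithms for matchings are now very fast on all graphs, see Miao and Yin \cite{MY26}.

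The closest work is that of Yin and Zhang \cite{YZ26}, and we take two things from it. The first is the plan of expanding around a fixed point of the monomer recursion at a small activity and then extrapolating. The second is their deterministic compression of sums of product functions, a constructive form of Maurey's sampling argument \cite{Pis81}. Lemma \ref{lem:evaluation} is their compression argument, stated for the networks that occur here. Our contribution is an expansion whose terms of order $j$ have total absolute weight $(j\log n)^{O(j)}$.

The linearization of our fixed-point equation is balanced: the edges at a vertex contribute as much to the diagonal entry as to the rest of its row. Qin \cite[Lemma~2.4]{Qin26} uses such a balance to prove a supremum-norm estimate for weakly reinforced urns, and \eqref{eq:green-bounds} is a time-independent estimate of that kind. We also need to bound differences of the Green function across edges. For this we use entropy, in the way it is used to control differences of heat kernels by Benjamini, Duminil-Copin, Kozma and Yadin \cite{BDKY15}. A related polylogarithmic $\ell^1$ bound, for electrical flows, was proved by Schild, Rao and Srivastava \cite{SRS18}.

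\subsection{Proof strategy and organization of the paper}\label{sec:strategy}

In Section \ref{sec:mean-field}, we give each vertex a complex weight $1+h_v$ for being unmatched. The logarithms of the monomer probabilities, measured from their mean-field values at $h=0$, then satisfy the exact equation
\[
    Y(h)=\Psi\bigl(h+\lambda\,\cD Y(h)\bigr).
\]
Here $\Psi$ is the mean-field solution and $\cD$ is a first-order differential operator. The Schwarz lemma bounds the Lipschitz constant of $\Psi$ independently of the graph. It follows that the first $k$ corrections to the mean-field value determine $Y(0)$ up to $O(2^{-k})$, provided that $\lambda\leq1/(128k)$.

Section \ref{sec:coefficients} computes these corrections. Each is a sum of tree diagrams with $O(k)$ nodes labeled by vertices, so direct summation takes time $n^{O(k)}$. Compression evaluates a diagram in time polynomial in its absolute weight. However, the Green function that joins adjacent nodes can have row sums as large as a power of $n$, so the obvious bound on that weight is again $n^{O(k)}$. In logarithmic variables, every term responsible for this loss contains two differences of the Green function across the same edge. Proposition \ref{prop:entropy} bounds their product by a decrease in entropy, and the total decrease is $O(\log n)$.

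In Section \ref{sec:extrapolation}, we pass from activities below $1/(128k)$ to the given activity. This turns an error $2^{-k}$ into an error of about $\exp(-c\sqrt{k/\lambda})$, which accounts for the value of $K$.

\section{The mean-field equation}\label{sec:mean-field}

Fix $G$ and $\lambda$. Let $r=(r_v)_{v\in V}$ be the positive solution of the \emph{mean-field equation}
\begin{equation}\label{eq:mean-field}
    r_v\Bigl(1+\lambda\sum_{u}a_{vu}r_u\Bigr)=1,\qquad v\in V.
\end{equation}
It exists and is unique by Lemma \ref{lem:fixed-point}. In \eqref{eq:c-def} we define real numbers $c_j(v)$, which depend on $\lambda$ through $r$. This section proves the following estimate.

\begin{theorem}[Truncation]\label{thm:truncation}
Let $k\geq1$ be an integer and let $0<\lambda\leq1/(128k)$. Then, for every $v\in V$,
\[
    \Bigl|\log p_v(\lambda)-\log r_v-\sum_{j=1}^kc_j(v)\lambda^j\Bigr|\leq3\cdot2^{-k}.
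\]
\end{theorem}

We write $\HH:=\{\zeta\in\C:\re\zeta>0\}$ and use the principal logarithm on $\HH$. We put $B_R:=\{h\in\C^V:\norm h_\infty<R\}$. For a $\C^V$-valued function $F$, let $\norm F_R:=\sup_{h\in B_R}\norm{F(h)}_\infty$.

\subsection{Complex vertex weights and elementary bounds}

For $z\in\C^V$, let $Z_G(\lambda;z)$ be the sum \eqref{eq:Z} with an additional factor $z_v$ for each unmatched vertex $v$. Thus $Z_G(\lambda)=Z_G(\lambda;\one)$. Suppressing the arguments, and writing $\partial_v$ for the derivative in the coordinate $v$, we have
\begin{equation}\label{eq:deletion}
    \partial_vZ_G=Z_{G-v},\qquad
    Z_G=z_vZ_{G-v}+\lambda\sum_{u\neq v}a_{vu}Z_{G-v-u}.
\end{equation}
The first lemma is due to Heilmann and Lieb \cite{HL72}.

\begin{lemma}\label{lem:HL}
If $z\in\HH^V$, then $Z_G(\lambda;z)\neq0$, and $p_v(\lambda;z):=Z_{G-v}(\lambda;z)/Z_G(\lambda;z)$ lies in $\HH$ for every $v$.
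\end{lemma}

\begin{proof}
We use induction on the number of vertices. The empty graph has partition function $1$. If the claim holds for $G-v$, then
\[
    \frac{Z_G}{Z_{G-v}}=z_v+\lambda\sum_{u\neq v}a_{vu}\frac{Z_{G-v-u}}{Z_{G-v}}\in\HH,
\]
and $\HH$ is closed under taking reciprocals.
\end{proof}

The next lemma is the usual contraction argument for quadratic vector equations, see \cite{AEK19}.

\begin{lemma}\label{lem:fixed-point}
For each $z\in\HH^V$, the map
\[
    \Phi_z(x)_v:=\Bigl(z_v+\lambda\sum_ua_{vu}x_u\Bigr)^{-1}
\]
has a unique fixed point $r(z)$ in $\HH^V$. It is holomorphic in $z$, and $r=r(\one)$ is positive. If $\lambda\leq1$, then $1/n\leq r_v\leq1$, and $r$ can be computed to $b$ bits in time $(Nb)^{O(1)}$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and suppose that $\re z_v>\delta$ for all $v$. Then $\Phi_z$ maps $\HH^V$ into $\mathcal K:=\{x\in\HH^V:\norm x_\infty\leq1/\delta\}$. Define
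\[
    \rho(x,y):=\max_v\frac{|x_v-y_v|}{\sqrt{\re x_v\re y_v}}.
\]
This quantity is unchanged when all coordinates of $x$ and $y$ are inverted. For $x,y\in\mathcal K$ and a vertex $v$, put $\xi=\lambda\sum_ua_{vu}x_u$ and $\zeta=\lambda\sum_ua_{vu}y_u$. The Cauchy--Schwarz inequality gives $|\xi-\zeta|\leq\rho(x,y)\sqrt{\re\xi\re\zeta}$, and both real parts lie in $[0,\lambda n/\delta]$. Hence
\[
    \rho(\Phi_z(x),\Phi_z(y))\leq\frac{\lambda n}{\lambda n+\delta^2}\,\rho(x,y).
\]
This proves uniqueness. Since $\norm{x-y}_\infty\leq\rho(x,y)/\delta$ on $\mathcal K$, the iterates of $\Phi_z$ started at $\one$ converge geometrically, locally uniformly in $z$. Their limit is holomorphic, has nonnegative real parts and solves the fixed-point equation. It therefore lies in $\HH^V$, and it is positive when $z=\one$.

Let $z=\one$ and $\lambda\leq1$. Equation \eqref{eq:mean-field} gives $r_v\leq1$ and then $r_v\geq1/n$. With $\delta=1/2$, the contraction factor is at most $1-1/(4n+1)$, so polynomially many iterations suffice. On positive vectors, $\Phi_{\one}$ does not increase the distance $\max_v|\log x_v-\log y_v|$. Rounding errors therefore at most add up, and polynomially many bits suffice at each step.
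\end{proof}

\begin{lemma}\label{lem:schwarz}
If $g:B_1\to\HH$ is holomorphic, $h\in B_{1/2}$ and $\norm\xi_\infty\leq1$, then
\[
    \Bigl|\sum_u\xi_u\,\partial_u\log g(h)\Bigr|\leq4.
\]
\end{lemma}

\begin{proof}
The function $t\mapsto g(h+t\xi)$ maps the disc $|t|<1/2$ into $\HH$. By the Schwarz lemma, its derivative at $0$ has modulus at most $4\re g(h)\leq4|g(h)|$.
\end{proof}

\subsection{An equation for the monomer probabilities}

For $h\in B_1$, put
\[
    \Psi_v(h):=\log r_v(\one+h)-\log r_v,\qquad
    Y_v(h):=\log p_v(\lambda;\one+h)-\log r_v.
\]
For a $\C^V$-valued function or formal power series $F$ in $h$, define
\[
    (\cD F)_v:=\sum_ua_{vu}\,\partial_uF_v.
\]
We have $\Psi(0)=0$, and the set $B_{1/2}$ is convex. Lemma \ref{lem:schwarz} therefore gives, for $h,h'\in B_{1/2}$,
\begin{equation}\label{eq:lipschitz}
    \norm{\Psi(h)-\Psi(h')}_\infty\leq4\norm{h-h'}_\infty,\qquad
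    \norm\Psi_{1/2}\leq2,\qquad
    \norm{\cD Y}_{1/2}\leq4.
\end{equation}

\begin{proposition}\label{prop:exact}
If $\lambda\leq1/16$, then $Y(h)=\Psi(h+\lambda\cD Y(h))$ for every $h\in B_{1/4}$.
\end{proposition}

\begin{proof}
Let $z=\one+h$ and $p=(p_v(\lambda;z))_{v\in V}$. For $u\neq v$, the first identity in \eqref{eq:deletion} gives
\[
    \partial_uY_v=\frac{\partial_uZ_{G-v}}{Z_{G-v}}-\frac{\partial_uZ_G}{Z_G}
    =\frac{Z_{G-v-u}}{Z_{G-v}}-p_u.
\]
The second identity then becomes
\[
    \frac1{p_v}=z_v+\lambda(\cD Y)_v+\lambda\sum_ua_{vu}p_u.
\]
By \eqref{eq:lipschitz}, the vector $h':=h+\lambda\cD Y(h)$ lies in $B_{1/2}$. Thus $p$ is a fixed point of $\Phi_{\one+h'}$, and $p\in\HH^V$ by Lemma \ref{lem:HL}. Uniqueness in Lemma \ref{lem:fixed-point} gives $p=r(\one+h')$.
\end{proof}

We now replace the factor $\lambda$ in front of $\cD$ by a variable $s$, keeping $\Psi$ fixed. On vectors of formal power series in $(h,s)$, consider the map $F\mapsto\Psi(h+s\cD F)$. It is well defined because $h+s\cD F$ has no constant term. If two inputs agree modulo $s^j$, then their images agree modulo $s^{j+1}$. Consequently there is a unique formal series $\sY$ with
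\begin{equation}\label{eq:formal}
    \sY=\Psi(h+s\cD\sY).
\end{equation}
It has real coefficients and no constant term. We define $c_j(v)$ by
\begin{equation}\label{eq:c-def}
    \sY_v(0,s)=\sum_{j\geq1}c_j(v)s^j.
\end{equation}
We make no claim that this series converges.

\begin{proof}[Proof of Theorem \ref{thm:truncation}]
Put $R_j:=1/4-j/(8k)$ for $0\leq j\leq k$, and $s_0:=1/(64k)$. Cauchy's estimate in the direction $(a_{vu})_{u\in V}$ shows that, for $j<k$ and $F$ holomorphic on $B_{R_j}$,
\begin{equation}\label{eq:cauchy}
    \norm{\cD F}_{R_{j+1}}\leq8k\norm F_{R_j}.
\end{equation}
Define
\[
    Y^{(0)}(h,s):=\Psi(h),\qquad
    Y^{(j+1)}(h,s):=\Psi\bigl(h+s\cD Y^{(j)}(h,s)\bigr).
\]
We claim that $Y^{(j)}$ is holomorphic and bounded by $2$ on $B_{R_j}\times\{|s|<s_0\}$ for $j\leq k$. For $j=0$, this follows from \eqref{eq:lipschitz}. If it holds for some $j<k$, then \eqref{eq:cauchy} bounds $s\cD Y^{(j)}$ by $16ks_0=1/4$ on the next domain. The argument of $\Psi$ then lies in $B_{1/2}$, which proves the claim for $j+1$.

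Now take $s=\lambda\leq s_0/2$. Proposition \ref{prop:exact}, together with \eqref{eq:lipschitz} and \eqref{eq:cauchy}, gives $\lVert Y-Y^{(0)}(\cdot,\lambda)\rVert_{R_0}\leq16\lambda\leq1$ and
\[
    \bigl\lVert Y-Y^{(j+1)}(\cdot,\lambda)\bigr\rVert_{R_{j+1}}
    \leq32k\lambda\,\bigl\lVert Y-Y^{(j)}(\cdot,\lambda)\bigr\rVert_{R_j}.
\]
Since $32k\lambda\leq1/4$, we obtain $|Y_v(0)-Y_v^{(k)}(0,\lambda)|\leq4^{-k}$.

The Taylor series of $Y^{(0)}$ agrees with $\sY$ modulo $s$, so that of $Y^{(k)}$ agrees with $\sY$ modulo $s^{k+1}$. The coefficient of $s^j$ in $Y^{(k)}_v(0,s)$ has modulus at most $2s_0^{-j}$. Therefore
\[
    \Bigl|Y_v^{(k)}(0,\lambda)-\sum_{j=1}^kc_j(v)\lambda^j\Bigr|
    \leq2\sum_{j>k}2^{-j}=2\cdot2^{-k}.
\]
Adding the two errors proves the theorem.
\end{proof}

\section{Computing the coefficients}\label{sec:coefficients}

The goal of this section is the following algorithm.

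\begin{theorem}[Coefficients]\label{thm:coefficients}
Let $\lambda\leq1$. Given $v\in V$, $j\geq1$ and $\delta\in(0,1)$, one can compute $c_j(v)$ with additive error at most $\delta$ in deterministic time $(N/\delta)^{O(1)}(j+1)^{O(j)}$.
\end{theorem}

Let $W$ be the matrix with entries $w_{uv}:=\lambda a_{uv}r_ur_v$. In this notation, \eqref{eq:mean-field} reads
\begin{equation}\label{eq:balance}
    r_v+\sum_uw_{vu}=1.
\end{equation}
Thus $W$ is the transition matrix of a walk that is killed at $v$ with probability $r_v>0$. Define
\[
    \Gamma_0:=\sum_{t\geq0}W^{2t},\qquad
    \Gamma_1:=\sum_{t\geq0}W^{2t+1},
\]
and let
\[
    \Gamma:=\Gamma_0+\Gamma_1=(I-W)^{-1},\qquad
    H:=\Gamma_0-\Gamma_1=(I+W)^{-1}.
\]
Since \eqref{eq:balance} says that $(I-W)\one=r$, we have
\begin{equation}\label{eq:green-bounds}
    |H(x,y)|\leq\Gamma(x,y),\qquad \Gamma r=\one.
\end{equation}

\subsection{An estimate for differences across edges}

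For a nonnegative vector $b$ on $V$, put
\[
    \alpha_b(x,x'):=\sum_y|H(x,y)+H(x',y)|\,b(y).
\]
The sign of a walk in $H$ changes at every step, so for adjacent $x,x'$ the sum inside the absolute value plays the role of a difference. By \eqref{eq:green-bounds}, we have $\alpha_b\leq2\norm{\Gamma b}_\infty$. The next proposition bounds the expected sum of $\alpha_b^2$ along the whole walk, regardless of its lifetime. Write
\[
    \Lambda:=4\bigl(1+\log(2n)\bigr).
\]

\begin{proposition}[Entropy estimate]\label{prop:entropy}
For every nonnegative vector $b$ and every $v\in V$,
\[
    \sum_{x,x'}\Gamma(v,x)\,w_{xx'}\,\alpha_b(x,x')^2\leq\Lambda\norm{\Gamma b}_\infty^2.
\]
\end{proposition}

\begin{proof}
By scaling, we may assume that $\norm{\Gamma b}_\infty=1$. For $y\in V$ and $\sigma\in\{0,1\}$, set $g_{y,\sigma}(x):=\Gamma_\sigma(x,y)b(y)$. Since $\Gamma_0=I+W\Gamma_1$ and $\Gamma_1=W\Gamma_0$,
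\begin{equation}\label{eq:superharmonic}
    \sum_{y,\sigma}g_{y,\sigma}(x)\leq1,\qquad
    g_{y,\sigma}(x)\geq\sum_{x'}w_{xx'}\,g_{y,1-\sigma}(x').
\end{equation}
We also have
\[
    \bigl(H(x,y)+H(x',y)\bigr)b(y)
    =\bigl(g_{y,0}(x)-g_{y,1}(x')\bigr)-\bigl(g_{y,1}(x)-g_{y,0}(x')\bigr).
\]
Factor each of these two differences as a difference of square roots times their sum. The Cauchy--Schwarz inequality and the first bound in \eqref{eq:superharmonic} then give
\begin{equation}\label{eq:hellinger}
    \alpha_b(x,x')^2\leq4\sum_{y,\sigma}
    \Bigl(\sqrt{g_{y,\sigma}(x)}-\sqrt{g_{y,1-\sigma}(x')}\Bigr)^2.
\end{equation}

Let $\varphi(t):=t-t\log t$ on $[0,1]$, with $\varphi(0)=0$. This function is concave and increasing. For $g\in(0,1]$ and $t\in[0,1]$,
\begin{equation}\label{eq:bregman}
    \varphi(g)+\varphi'(g)(t-g)-\varphi(t)
    =t\log\frac tg-t+g\geq(\sqrt g-\sqrt t)^2,
\end{equation}
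because $t\log(t/g)\geq2t-2\sqrt{gt}$. Fix $x,y,\sigma$, and put $g=g_{y,\sigma}(x)$ and $t_{x'}=g_{y,1-\sigma}(x')$. Suppose that $g>0$. Average \eqref{eq:bregman}, giving weight $w_{xx'}$ to $t=t_{x'}$ and weight $r_x$ to $t=0$. These weights sum to one by \eqref{eq:balance}. The average of the linear term is nonpositive, by \eqref{eq:superharmonic} and $\varphi'(g)\geq0$. Hence
\begin{equation}\label{eq:entropy-drop}
    \sum_{x'}w_{xx'}\bigl(\sqrt g-\sqrt{t_{x'}}\bigr)^2
    \leq\varphi(g)-\sum_{x'}w_{xx'}\varphi(t_{x'}).
\end{equation}
If $g=0$, then both sides of \eqref{eq:entropy-drop} vanish by \eqref{eq:superharmonic}.

Put $S(x):=\sum_{y,\sigma}\varphi(g_{y,\sigma}(x))$. Summing \eqref{eq:entropy-drop} over $y,\sigma$ and using \eqref{eq:hellinger}, we find
\[
    \sum_{x'}w_{xx'}\,\alpha_b(x,x')^2\leq4\bigl((I-W)S\bigr)(x).
\]
Multiplying by $\Gamma(v,x)\geq0$ and summing over $x$ turns the right side into $4S(v)$. Finally, concavity and monotonicity of $\varphi$ give $S(v)\leq2n\,\varphi(1/(2n))=1+\log(2n)$.
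\end{proof}

\subsection{Tree diagrams}

A \emph{typed tree} is a finite rooted tree in which the children of each node are ordered and each node has one of four types. A \emph{field node} may have any number of children, including none. A \emph{derivative node} has at least one child. A \emph{vertex node} or an \emph{edge node} has at least two children. We write $d_i$ for the number of children of the node $i$.

A \emph{diagram of order $j$} is a pair $(\tau,\pi)$ of the following kind. The typed tree $\tau$ has exactly $j$ field nodes and $j$ derivative nodes. The map $\pi$ is a bijection from the derivative nodes to the field nodes, and $\pi(i)$ is a proper descendant of $i$ for every derivative node $i$.

A \emph{labeling} assigns a vertex $x_i\in V$ to each node $i$, and a second vertex $x_i'$ to each edge node. Put $\omega_i:=w_{x_ix_i'}$ for an edge node and $\omega_i:=r_{x_i}$ for any other node. Given $v\in V$, put
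\[
    \ell_i:=\begin{cases}
    H(v,x_i)&\text{if $i$ is the root},\\
    H(x_q,x_i)+H(x_q',x_i)&\text{if the parent $q$ of $i$ is an edge node},\\
    H(x_q,x_i)&\text{if the parent $q$ of $i$ has another type}.
    \end{cases}
\]
The \emph{value} and the \emph{mass} of the diagram are the following sums over all labelings:
\[
    \val_v(\tau,\pi):=\sum\ \prod_i\frac{-\omega_i\ell_i}{d_i!}
       \prod_{i\text{ derivative}}a_{x_ix_{\pi(i)}},\qquad
    \mass_v(\tau):=\sum\ \prod_i\frac{\omega_i|\ell_i|}{d_i!}.
\]

\begin{lemma}\label{lem:diagrams}
A diagram of order $j$ has fewer than $3j$ nodes, and there are at most $16^{3j}j!$ such diagrams. The sum of their values at $v$ equals $c_j(v)$.
\end{lemma}

\begin{proof}
Consider a typed tree with $f$ field nodes and $j$ derivative nodes. Every leaf is a field node, so $f\geq1$ and at most $f-1$ nodes have two or more children. The tree therefore has at most $2f+j-1$ nodes. There are at most $16^m$ typed trees with $m$ nodes. Taking $f=j$ proves the first sentence.

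By the definition of $\Psi$, equation \eqref{eq:formal} implies the formal identity
\[
    r_x\bigl(1+h_x+s(\cD\sY)_x\bigr)\e^{\sY_x}
    +\sum_{x'}w_{xx'}\,\e^{\sY_x+\sY_{x'}}=1.
\]
Subtract \eqref{eq:balance}, and note that $r_x\sY_x+\sum_{x'}w_{xx'}(\sY_x+\sY_{x'})=((I+W)\sY)_x$. This gives $\sY=-HU$, where
\begin{equation}\label{eq:U}
\begin{split}
    U_x={}&r_xh_x\sum_{d\geq0}\frac{\sY_x^d}{d!}
      +s\,r_x\sum_ua_{xu}\,\partial_u\sum_{d\geq1}\frac{\sY_x^d}{d!}\\
     &+r_x\sum_{d\geq2}\frac{\sY_x^d}{d!}
      +\sum_{x'}w_{xx'}\sum_{d\geq2}\frac{(\sY_x+\sY_{x'})^d}{d!}.
\end{split}
\end{equation}
Give each $h_u$ degree $1$, and give $s$ degree $2$. As $\sY$ has no constant term, the part of $U$ of any given degree involves only parts of $\sY$ of smaller degree. Hence $\sY=-HU$ has only one solution without constant term.

For a typed tree $\tau$ whose root has subtrees $\tau_1,\dots,\tau_d$, define recursively $\sY^\tau:=-HU^\tau/d!$. Here $U_x^\tau$ equals
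\[
    r_xh_x\prod_l\sY_x^{\tau_l},\qquad
    s\,r_x\sum_ua_{xu}\,\partial_u\prod_l\sY_x^{\tau_l},\qquad
    r_x\prod_l\sY_x^{\tau_l},\qquad
    \sum_{x'}w_{xx'}\prod_l\bigl(\sY_x^{\tau_l}+\sY_{x'}^{\tau_l}\bigr)
\]
when the root is a field, derivative, vertex or edge node, respectively. If $\tau$ has $f$ field nodes and $j$ derivative nodes, then $\sY^\tau$ is $s^j$ times a homogeneous polynomial of degree $f-j$ in $h$, and it vanishes if $j>f$. By the bound on the number of nodes, only finitely many trees contribute to each monomial. Thus $\sum_\tau\sY^\tau$ is a formal series without constant term. It solves $\sY=-HU$ by \eqref{eq:U}, and so it equals $\sY$.

The trees that contribute to $c_j(v)$ are those with $f=j$. Apply the product rule at the derivative nodes, working from the leaves to the root. A derivative node $i$ selects a field node $i'$ below it whose factor $h_{x_{i'}}$ is still present, and replaces that factor by $a_{x_ix_{i'}}$. The complete sets of such choices are exactly the bijections $\pi$.
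\end{proof}

\begin{lemma}\label{lem:mass}
Every diagram $(\tau,\pi)$ of order $j$ satisfies $\mass_v(\tau)\leq\Lambda^j$.
\end{lemma}

\begin{proof}
Define nonnegative vectors $b_i$ from the leaves to the root by
\[
    b_i(x):=\frac1{d_i!}\sum_{x'}w_{xx'}\prod_l\alpha_{b_l}(x,x')
    \qquad\text{or}\qquad
    b_i(x):=\frac{r_x}{d_i!}\prod_l\sum_y|H(x,y)|\,b_l(y),
\]
according as $i$ is an edge node or not. The products run over the children $l$ of $i$. Put $\beta_i:=\norm{\Gamma b_i}_\infty$. If $o$ is the root, then $\mass_v(\tau)=\sum_x|H(v,x)|\,b_o(x)\leq\beta_o$.

If $i$ is not an edge node, then $b_i(x)\leq r_x\prod_l\beta_l$, so $\beta_i\leq\prod_l\beta_l$ by \eqref{eq:green-bounds}. If $i$ is an edge node, bound $\alpha_{b_l}$ by $2\beta_l$ for all but two children $l_1,l_2$. For these two, the Cauchy--Schwarz inequality and Proposition \ref{prop:entropy} give, for every $u\in V$,
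\[
    \sum_{x,x'}\Gamma(u,x)\,w_{xx'}\,\alpha_{b_{l_1}}(x,x')\,\alpha_{b_{l_2}}(x,x')
    \leq\Lambda\beta_{l_1}\beta_{l_2}.
\]
Since $2^{d_i-2}\leq d_i!$, we get $\beta_i\leq\Lambda\prod_l\beta_l$. There are fewer than $j$ edge nodes, and the lemma follows.
\end{proof}

\subsection{Evaluating a diagram}

Without the factors $a_{x_ix_{\pi(i)}}$, a diagram could be summed exactly by dynamic programming on its tree. These factors create cycles, but each of them is bounded and joins a node to one of its ancestors. This is the setting in which the compression of Yin and Zhang \cite[Section~2]{YZ26} applies. We include a full proof of the version that we need.

\begin{lemma}\label{lem:evaluation}
Let $T$ be a tree with $m$ nodes and root $o$, and let $\Omega$ be a finite set. For every node $i\neq o$, with parent $q(i)$, let $L_i$ be a rational $\Omega\times\Omega$ matrix. Write $c\prec i$ if $c$ is a proper ancestor of $i$. For every such pair, let $A_{ci}$ be a rational $\Omega\times\Omega$ matrix with entries in $[-1,1]$. Fix $x_o\in\Omega$ and put
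\[
    \mathcal V:=\sum\ \prod_{i\neq o}L_i(x_{q(i)},x_i)\prod_{c\prec i}A_{ci}(x_c,x_i),\qquad
    \mathcal M:=\sum\ \prod_{i\neq o}|L_i(x_{q(i)},x_i)|,
\]
where the sums run over all $(x_i)_{i\neq o}$ with entries in $\Omega$. Given $\delta\in(0,1)$, one can compute $\mathcal V$ with error at most $\delta\mathcal M$ in deterministic time polynomial in $1/\delta$ and in the length of the data.
\end{lemma}

\begin{proof}
We first write $\mathcal V/\mathcal M$ as an expectation. Compute
\[
    \mu_i(x):=\prod_{l:\,q(l)=i}\ \sum_y|L_l(x,y)|\,\mu_l(y)
\]
from the leaves to the root. Then $\mathcal M=\mu_o(x_o)$, and we may assume that $\mathcal M>0$. Let $P_i(x,\cdot)$ be the probability vector proportional to $|L_i(x,\cdot)|\mu_i(\cdot)$, chosen arbitrarily if the latter vanishes. Let $(X_i)$ be the Markov chain indexed by $T$ with $X_o=x_o$ and transition matrices $P_i$. It gives probability $\mathcal M^{-1}\prod_{i\neq o}|L_i(x_{q(i)},x_i)|$ to each labeling. After multiplying each entry of $A_{q(i)i}$ by the sign of the same entry of $L_i$, we have
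\[
    \mathcal V=\mathcal M\,\E\prod_{c\prec i}A_{ci}(X_c,X_i).
\]

For a node $i$ and a state $x$, define a function of the ancestor states $\mathbf x=(x_c)_{c\prec i}$ by
\begin{equation}\label{eq:message}
    F_{i,x}(\mathbf x):=\prod_{c\prec i}A_{ci}(x_c,x)
    \prod_{l:\,q(l)=i}\ \sum_yP_l(x,y)\,F_{l,y}(\mathbf x,x).
\end{equation}
Then $|F_{i,x}|\leq1$ and $F_{o,x_o}=\mathcal V/\mathcal M$. We only consider pairs $(i,x)$ for which the event $X_i=x$ has positive probability. Let $\nu_{i,x}$ be the law of $(X_c)_{c\prec i}$ given this event.

An \emph{atom} at $i$ is a function $\theta\prod_{c\prec i}f_c(x_c)$ with $|\theta|\leq1$ and all $|f_c|\leq1$. A product of atoms is an atom, and an atom at a child of $i$ becomes an atom at $i$ once $x_i$ is fixed. The inner product of two atoms in $L^2(\nu_{i,x})$ can be computed exactly, by multiplying matrices along the path from $o$ to $i$.

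Put $J:=\lceil m^2/\delta^2\rceil$, and let $F=\sum_t\gamma_tg_t$ be a convex combination of atoms at $i$. For every function $R$, in the norm of $L^2(\nu_{i,x})$,
\[
    \sum_t\gamma_t\norm{R+g_t-F}^2
    =\norm R^2+\sum_t\gamma_t\norm{g_t}^2-\norm F^2\leq\norm R^2+1.
\]
Start from $R=0$, and replace $R$ a total of $J$ times by a function $R+g_t-F$ of least norm. The final $R$ has $\norm R^2\leq J$. Thus the average of the $J$ chosen atoms is within $J^{-1/2}$ of $F$. We call this average the \emph{compression} of $F$. Finding it requires only inner products of atoms.

We now construct, from the leaves to the root, an average $\widehat F_{i,x}$ of $J$ atoms for every pair $(i,x)$. Start with the atom $\prod_{c\prec i}A_{ci}(x_c,x)$. For each child $l$ in turn, multiply the current function by $\sum_yP_l(x,y)\widehat F_{l,y}(\mathbf x,x)$ and compress the product. Before compression, this product is a convex combination of at most $J^2|\Omega|$ atoms. Each number that describes an atom is a product of at most $m^2$ entries of the matrices $A_{ci}$. Hence the whole computation takes polynomial time in exact rational arithmetic.

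Let $e_i$ be the $L^2$ norm of the random variable $(\widehat F_{i,X_i}-F_{i,X_i})((X_c)_{c\prec i})$. For a child $l$ of $i$, the law of $X_l$ given all its ancestors is $P_l(X_i,\cdot)$. By Jensen's inequality, replacing $F_{l,y}$ by $\widehat F_{l,y}$ changes the corresponding factor of \eqref{eq:message} by at most $e_l$ in $L^2$. All factors and partial products are bounded by one, so
\[
    e_i\leq\sum_{l:\,q(l)=i}\bigl(e_l+J^{-1/2}\bigr).
\]
It follows that $|\widehat F_{o,x_o}-F_{o,x_o}|=e_o\leq mJ^{-1/2}\leq\delta$. We return $\mathcal M\widehat F_{o,x_o}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coefficients}]
Put $\delta':=\delta/(2\cdot16^{3j}j!)$. By Lemma \ref{lem:diagrams}, it suffices to list the diagrams of order $j$ and to compute each value with error at most $2\delta'$.

Fix a diagram. Take $\Omega=V\times V$, where a node that is not an edge node uses only the states $(x,x)$. Attach a new root with state $(v,v)$ above the root of the diagram. The factor $-\omega_i\ell_i/d_i!$ depends only on the states of $i$ and its parent, and we take it as $L_i$, with zero entries at unused states. Let $A_{i\pi(i)}$ be given by $a_{x_ix_{\pi(i)}}$, and let all other matrices $A_{ci}$ have all entries equal to one. Then $\mathcal V$ and $\mathcal M$ are the value and the mass of the diagram.

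The entries of $L_i$ need not be rational. Since $r_x\geq1/n$, \eqref{eq:green-bounds} shows that the absolute row sums of $H$ are at most $n$. Thus the entries of $L_i$ are at most $2n$ in modulus and, by Lemma \ref{lem:fixed-point}, can be computed to $b$ bits in time $(Njb)^{O(1)}$. Both $\mathcal V$ and $\mathcal M$ are sums of at most $n^{6j}$ products, each containing fewer than $3j$ such entries. Rounding the entries to $O(j\log n+\log(1/\delta'))$ bits therefore changes each sum by at most $\delta'$.

By Lemma \ref{lem:mass}, the rounded data have $\mathcal M\leq\Lambda^j+1$. We apply Lemma \ref{lem:evaluation} to them with accuracy $\delta'/(\Lambda^j+1)$, or a rational lower bound within a factor $2$ of it. Since $\Lambda\leq8\log(2n)$ and $t^j\leq j!\,\e^t$ for $t\geq0$, we have
\[
    \Lambda^j\leq8^jj!\cdot2n.
\]
The total time is therefore $(N/\delta)^{O(1)}(j+1)^{O(j)}$.
\end{proof}

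\section{Extrapolation in the activity}\label{sec:extrapolation}

Theorems \ref{thm:truncation} and \ref{thm:coefficients} compute monomer probabilities at small activities. We reach the other activities by analytic extrapolation, as in \cite{YZ26}, with the following elementary lemma.

\begin{lemma}\label{lem:extrapolation}
Let $F$ be holomorphic on the unit disc with $|\im F|\leq\pi/2$. Let $d\geq1$ be an integer, and put $D=4d$ and $t_i=i/(8D)$ for $0\leq i<D$. Suppose that $\widehat Q(t)=\sum_{j<D}\widehat f_jt^j$ satisfies $|\widehat Q(t_i)-F(t_i)|\leq4\cdot2^{-20d}$ for every $i$. Then, for $|t|<1$,
\[
    \Bigl|F(t)-\sum_{j<d}\widehat f_jt^j\Bigr|\leq2\cdot2^{-d}+\frac{4|t|^d}{1-|t|}.
\]
\end{lemma}

\begin{proof}
Write $F(t)=\sum_jf_jt^j$. For $j\geq1$ and $0<\varrho<1$, the $j$th Fourier coefficient of $\im F$ on the circle of radius $\varrho$ has modulus $|f_j|\varrho^j/2$. Hence $|f_j|\leq\pi<4$, and $|F(\zeta)-F(0)|\leq20/3$ for $|\zeta|=5/8$.

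Let $Q$ be the polynomial of degree less than $D$ that agrees with $F$ at the points $t_i$. If $|t|=1/8$ and $|\zeta|=5/8$, then $|t-t_i|\leq1/4$, while $|\zeta-t_i|$ and $|\zeta-t|$ are at least $1/2$. Hermite's contour formula for the interpolation error, applied to $F-F(0)$, gives
\[
    |F(t)-Q(t)|\leq\frac58\cdot\frac{20}3\cdot2\cdot2^{-D}\leq9\cdot2^{-D}
    \qquad\text{for }|t|=1/8.
\]
On the same circle, the moduli of the Lagrange basis polynomials have sum at most
\[
    \sum_{i<D}\frac{(2D)^{D-1}}{i!\,(D-1-i)!}=\frac{(4D)^{D-1}}{(D-1)!}\leq(4\e)^D\leq16^D.
\]
Thus $|Q-\widehat Q|\leq4\cdot2^{-D}$ there. Cauchy's estimate now gives $|f_j-\widehat f_j|\leq13\cdot8^j\,2^{-D}$ for $j<D$. The sum of these bounds over $j<d$ is at most $2\cdot2^{-d}$. The terms of $F$ with $j\geq d$ contribute at most $4|t|^d/(1-|t|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with (i). Let $d$ be an integer with $CK\leq d\leq2CK$, where $C$ is a large absolute constant. Put
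\[
    k:=20d,\qquad z_0:=\bigl\lceil\sqrt{128k\lambda}\,\bigr\rceil,\qquad
    z(t):=z_0\,\frac{1+t}{1-t},\qquad
    F(t):=\log p_v\bigl(\lambda;z(t)\one\bigr).
\]
The function $z$ maps the unit disc onto $\HH$. By Lemma \ref{lem:HL}, $F$ is holomorphic there and $|\im F|\leq\pi/2$. The identity $Z_G(\lambda;z\one)=z^nZ_G(\lambda/z^2)$ shows that, for real $t$,
\[
    F(t)=\log p_v\bigl(\lambda/z(t)^2\bigr)-\log z(t).
\]

At each point $t_i$ of Lemma \ref{lem:extrapolation}, the activity $\lambda/z(t_i)^2$ is rational and at most $1/(128k)$. Apply Theorem \ref{thm:truncation} at this activity. Compute the $k$ coefficients by Theorem \ref{thm:coefficients}, and also $\log r_v$ and $\log z(t_i)$, each with error at most $2^{-k}/(k+2)$. This gives $F(t_i)$ with error at most $4\cdot2^{-k}$, in time $N^{O(1)}k^{O(k)}$. Interpolating these values gives a polynomial $\widehat Q$ as in the lemma.

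The desired number is $\log p_v(\lambda)=F(t_*)$, where $t_*=(1-z_0)/(1+z_0)$. We return $\sum_{j<d}\widehat f_jt_*^j$. Since $1-|t_*|=2/(z_0+1)$, the error is at most
\begin{equation}\label{eq:final-error}
    2\cdot2^{-d}+2(z_0+1)\exp\Bigl(-\frac{2d}{z_0+1}\Bigr).
\end{equation}
Put $y:=\sqrt{d/\lceil\lambda\rceil}$, so that $y\geq\sqrt C\log(4\lceil\lambda\rceil/\eta)$ and $z_0+1\leq53\lceil\lambda\rceil y$. The second term of \eqref{eq:final-error} is then at most $106\lceil\lambda\rceil y\,\e^{-2y/53}$. For sufficiently large $C$, both terms are at most $\eta/2$. Since $k=O(K)$, this proves (i).

For (ii), order the vertices as $v_1,\dots,v_n$, and let $G_i$ be the subgraph induced by $v_i,\dots,v_n$. Since $Z_{G_n}(\lambda)=1$,
\begin{equation}\label{eq:telescoping}
    \log Z_G(\lambda)=-\sum_{i=1}^{n-1}\log\frac{Z_{G_i-v_i}(\lambda)}{Z_{G_i}(\lambda)}.
\end{equation}
Apply (i) to each term with $\eta=\varepsilon/(4n)$. This gives $\log Z_G(\lambda)$ with error at most $\varepsilon/4$. Evaluating the exponential to relative error $\varepsilon/4$ then gives $Z_G(\lambda)$ with relative error at most $\varepsilon$. Here $K=O_\lambda(\log^2(n/\varepsilon))$, which yields the stated running time.
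\end{proof}

\begin{remark}[The square of the logarithm]\label{rem:complete-graph}
At unit weights and activity, the monomer probability $q_j$ of the complete graph on $j$ vertices satisfies $q_1=1$ and $q_j=1/(1+(j-1)q_{j-1})$. Start the same recursion from $q_1'=1/2$. The products $\prod_{i\leq j}1/q_i'$ are positive and satisfy the second identity in \eqref{eq:deletion}, at $z=\one$, for every complete graph with at least two vertices. By induction, both $1/q_j$ and $1/q_j'$ lie in $[\sqrt j,\sqrt j+1]$. The recursion shows that $\rho_j:=|q_j-q_j'|/\sqrt{q_jq_j'}$ satisfies
\[
    \rho_j=\rho_{j-1}\sqrt{(1-q_j)(1-q_j')}\geq\bigl(1-j^{-1/2}\bigr)\rho_{j-1}
    \qquad\text{for }j\geq2.
\]
Hence $\rho_n\geq\e^{-O(\sqrt n)}$. Positivity and the deletion identities can therefore determine a monomer probability to relative error $\eta$ on all graphs only if sets of $\Omega(\log^2(1/\eta))$ vertices are deleted. This matches the order $k$ of our expansion. It is a limitation of those identities, and not a lower bound for general algorithms.
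\end{remark}

\begin{thebibliography}{99}

\bibitem{AEK19}
O.~Ajanki, L.~Erd\H os and T.~Kr\"uger.
Quadratic vector equations on complex upper half-plane.
\emph{Mem. Amer. Math. Soc.}, 261, 2019.

\bibitem{Bar16}
A.~Barvinok.
\emph{Combinatorics and Complexity of Partition Functions}.
Algorithms and Combinatorics 30, Springer, 2016.

\bibitem{Bar18}
A.~Barvinok.
Approximating real-rooted and stable polynomials, with combinatorial applications.
arXiv:1806.07404, 2018.

\bibitem{BGKNT07}
M.~Bayati, D.~Gamarnik, D.~Katz, C.~Nair and P.~Tetali.
Simple deterministic approximation algorithms for counting matchings.
In \emph{Proceedings of the 39th ACM Symposium on Theory of Computing}, pages 122--127, 2007.

\bibitem{BDKY15}
I.~Benjamini, H.~Duminil-Copin, G.~Kozma and A.~Yadin.
Disorder, entropy and harmonic functions.
\emph{Ann. Probab.}, 43:2332--2373, 2015.

\bibitem{HL72}
O.~J. Heilmann and E.~H. Lieb.
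Theory of monomer-dimer systems.
\emph{Comm. Math. Phys.}, 25:190--232, 1972.

\bibitem{JS89}
M.~Jerrum and A.~Sinclair.
Approximating the permanent.
\emph{SIAM J. Comput.}, 18:1149--1178, 1989.

\bibitem{MY26}
T.~Miao and Y.~Yin.
Sampling matchings in near-linear time.
arXiv:2609.21936, 2026.

\bibitem{PR17}
V.~Patel and G.~Regts.
Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials.
\emph{SIAM J. Comput.}, 46:1893--1919, 2017.

\bibitem{Pis81}
G.~Pisier.
Remarques sur un r\'esultat non publi\'e de B.~Maurey.
\emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1980--1981.

\bibitem{Qin26}
S.~Qin.
Homogenization of weakly reinforced P\'olya urns on countable networks.
arXiv:2610.11780, 2026.

\bibitem{SRS18}
A.~Schild, S.~Rao and N.~Srivastava.
Localization of electrical flows.
In \emph{Proceedings of the 29th ACM--SIAM Symposium on Discrete Algorithms}, 2018.

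\bibitem{SSSY17}
A.~Sinclair, P.~Srivastava, D.~\v Stefankovi\v c and Y.~Yin.
Spatial mixing and the connective constant: optimal bounds.
\emph{Probab. Theory Related Fields}, 168:153--197, 2017.

\bibitem{Val79}
L.~G. Valiant.
The complexity of enumeration and reliability problems.
\emph{SIAM J. Comput.}, 8:410--421, 1979.

\bibitem{Yi26}
Z.~Yi.
Diffuse Gaussian truncation for deterministic approximate counting.
arXiv:2609.04079, 2026.

\bibitem{YZ26}
Y.~Yin and X.~Zhang.
Deterministic approximate counting beyond bounded degree.
arXiv:2611.41741, 2026.

\end{thebibliography}

\end{document}
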